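# Nesterov's method for nonlinear ill-posed problems: regularization without convexity, optimal rates, and a sharp smoothness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the question whether Nesterov's method, with its classical momentum, regularizes nonlinear ill-posed equations under the tangential cone condition. If the derivative is Lipschitz, it does so locally: the discrepancy principle stops after $o(1/\delta)$ steps, and convergence is strong. Under the structural condition used for rates of Landweber iteration, we obtain order-optimal rates with the square root of Landweber's iteration count. If Lipschitz continuity is replaced by any modulus of continuity $\varpi$ with $\varpi(t)/t\to\infty$ as $t\to0$, the method can diverge from starting points arbitrarily close to the solution. The rate proof adapts two comparison steps that Jin and Tautenhahn developed for Newton-type methods.

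## 1. The problem and previous results

Let $X,Y$ be real Hilbert spaces. Let $F$ be Fréchet differentiable on the open ball $B=B_\rho(x^\dagger)\subset X$, with values in $Y$. Suppose $F(x^\dagger)=y$ and $\|y^\delta-y\|\le\delta$. We absorb the step size into $F$ and assume throughout that $\|F'(x)\|\le1$ on $B$.

Nesterov's method [13], with $x_{-1}=x_0$, is

$$
z_k=x_k+\frac{k-1}{k+\alpha-1}(x_k-x_{k-1}),\qquad
x_{k+1}=z_k-F'(z_k)^*\big(F(z_k)-y^\delta\big). \tag{1}
$$

The discrepancy principle stops at the first index $k=k_\delta$ with $\|F(x_k)-y^\delta\|\le\tau\delta$ and returns $\hat x^\delta=x_{k_\delta}$. One may instead test and return $z_k$. Our results hold for both versions.

Put $A=F'(x^\dagger)$. We use three standard conditions, for $x,z\in B$:

- **(TC)** $\|F(x)-F(z)-F'(z)(x-z)\|\le\eta\|F(x)-F(z)\|$, where $0\le\eta<1$.
- **(Lip)** $\|F'(x)-F'(z)\|\le L\|x-z\|$.
- **(R)** $F'(x)=Q_xA$ with bounded operators $Q_x$ satisfying $\|Q_x-I\|\le K\|x-x^\dagger\|$.

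The best previous results known to me are the following.

**Landweber iteration.** Hanke, Neubauer and Scherzer [4] proved strong convergence and $k_\delta=O(\delta^{-2})$ under (TC), with $\eta<1/2$ and $\tau>2(1+\eta)/(1-2\eta)$. Under (R) and $x_0-x^\dagger=(A^*A)^\nu\omega$, with $0<\nu\le1/2$ and $\|\omega\|$ small, they obtained the optimal error $O(\delta^{2\nu/(2\nu+1)})$ in $O(\delta^{-2/(2\nu+1)})$ steps.

**Method (1) for linear $F$.** Following Neubauer [14], Kindermann [12] proved that the discrepancy principle is order optimal for $\nu\le(\alpha-2)/4$, with $O(\delta^{-1/(2\nu+1)})$ steps.

**Method (1) for nonlinear $F$.** Hubmer and Ramlau [6] proved convergence under (TC) for momentum parameters satisfying a coupling condition. As they point out in [7, §1], this does not cover the classical choice (1), which performs best in their experiments. In [7] they assume instead that $\|F(x)-y\|^2$ is locally convex. For $\alpha>3$, with an added projection and a modified stopping rule, they obtain weak convergence results and an $O(\delta^{-1})$ stopping index.

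**Modified methods.** Convergence under (TC) is known for adaptive momentum rules [8, 10, 16]. Gao, Lu and Tian [3] treat a safeguarded Anderson acceleration. They prove the general bound $k_\delta=O(\delta^{-2})$ and, under (R) with $\nu=1/2$, the error $O(\delta^{1/2})$. To my knowledge, none of these works proves an iteration count of smaller order than Landweber's.

## 2. New results

Write $R=\|x_0-x^\dagger\|$. When $(\alpha-1)(1-\eta)>1$, define

$$
\tau_*(\alpha,\eta)=\frac{1+\eta}{1-\eta}\cdot\frac{m}{2\sqrt{m-1}},\qquad m=\min\{2,(\alpha-1)(1-\eta)\}.
$$

Note that $\tau_*\ge1$.

**Theorem 1 (regularization and acceleration).** Assume (TC), (Lip), $(\alpha-1)(1-\eta)>1$ and $\tau>\tau_*(\alpha,\eta)$. There are $\varepsilon,C>0$, depending only on $\alpha,\eta,\tau$, such that the following holds if $(L+1/\rho)R\le\varepsilon$.

(a) For exact data, $x_k$ and $z_k$ stay in $B$ and converge strongly to a solution $x^*$. Moreover $\|F(x_k)-y\|=o(1/k)$.

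(b) For $\delta>0$, the iterates stay in $B$ until stopping, and $k_\delta\le CR/\delta$. Moreover $\delta k_\delta\to0$ as $\delta\to0$.

(c) Every sequence of data with $\delta\to0$ has a subsequence along which $\hat x^\delta$ converges strongly to a solution. If no exact-data iterate is itself a solution, then $\hat x^\delta\to x^*$. If $\mathcal N(A)\subset\mathcal N(F'(x))$ on $B$ and $x_0-x^\dagger\perp\mathcal N(A)$, then $\hat x^\delta\to x^\dagger$.

For the usual choice $\alpha=3$, the requirements are $\eta<1/2$ and $\tau>(1+\eta)/\sqrt{1-2\eta}$. Every $\eta<1$ and every $\tau>(1+\eta)/(1-\eta)$ is covered by taking $\alpha$ large.

For the rates, let $\alpha>2$ and $\nu_*=\min\{1/2,(\alpha-2)/4\}$. Let $\varphi$ be continuous and increasing on $[0,1]$, with $\varphi(0)=0$. We consider two cases:

- **(i)** $\varphi(\mu)/\mu^\nu$ is nonincreasing for some $0<\nu<\nu_*$.
- **(ii)** $\varphi(\mu)=\mu^\nu$ with $\nu=\nu_*$.

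**Theorem 2 (rates).** Assume (R), (Lip), $\alpha>2$ and $\tau>\tau_*(\alpha,0)$. Let $x_0-x^\dagger=\varphi(A^*A)\omega$, with $\varphi$ as in (i) or (ii). For $0<\delta\le\varphi(1)\|\omega\|$, define $\mu_\delta$ by $\sqrt{\mu_\delta}\,\varphi(\mu_\delta)=\delta/\|\omega\|$. There is $\varepsilon=\varepsilon(\alpha,\tau,\nu)>0$ such that, if $(K+L+1/\rho)R\le\varepsilon$, then

$$
\|\hat x^\delta-x^\dagger\|\le C\|\omega\|\varphi(\mu_\delta),\qquad k_\delta\le C\mu_\delta^{-1/2}.
$$

The constant $C$ depends only on $\alpha,\tau,\nu$ and, in case (ii), on an upper bound for $(K+L)\|\omega\|$.

In particular, for $\varphi(\mu)=\mu^\nu$ and every $0<\nu\le\nu_*$,

$$
\|\hat x^\delta-x^\dagger\|\le C\|\omega\|^{\frac1{2\nu+1}}\delta^{\frac{2\nu}{2\nu+1}},\qquad
k_\delta\le C(\|\omega\|/\delta)^{\frac1{2\nu+1}}.
$$

This range is the full intersection of the nonlinear Landweber range [4] and the linear Nesterov range [12], including the endpoint. No smallness of $\|\omega\|$ is required, and any $\tau>1$ is allowed when $\alpha\ge3$. Taking $\varphi(\mu)=(p/\nu-\ln\mu)^{-p}$ gives the logarithmic rate $O(|\ln\delta|^{-p})$. We make no claim of optimal rates for $\nu>\nu_*$.

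**Theorem 3 (sharpness of Lipschitz continuity).** Let $\alpha>2$ and $0<\eta<1$. Let $\varpi:(0,\infty)\to(0,\infty)$ be nondecreasing with $\varpi(t)/t\to\infty$ as $t\to0$. There is an injective $C^1$ map $F:\ell^2\to\ell^2$ with $F(0)=0$ such that:

- $F'(x)$ is compact, $\|F'(x)\|\le1$, and (TC) holds on the whole space;
- $\|F'(x)-F'(z)\|\le\varpi(\|x-z\|)$ for all $x\ne z$;
- there are starting points arbitrarily close to $0$ for which (1), with $y^\delta=y=0$, gives $\|x_k\|,\|z_k\|\to\infty$, with all residuals bounded away from zero.

For these starting points no stopping rule yields a regularization method. Thus (TC) alone is insufficient, even if $F'$ is Hölder continuous with every exponent below one.

### Examples

Theorem 1 applies to the identification of $c\in L^2$ in $-\Delta u+cu=f$ from $u\in L^2$, in dimension at most three. For this problem, [11, §2] proves

$$
\|(F'(x)-F'(z))h\|\le K_1\|x-z\|\|F'(z)h\|+K_2\|F'(z)(x-z)\|\|h\|.
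$$

This gives (Lip), and (TC) with arbitrarily small $\eta$ on small balls.

Our hypotheses do not imply the convexity assumed in [7]. Let $A$ be compact, positive and injective on $\ell^2$, with $\|A\|\le1/2$, orthonormal eigenvectors $v_n$ and eigenvalues $\sigma_n$. Then $F(x)=Ax+\langle Ax,x\rangle v_1$ satisfies (R), (Lip) and (TC) near $x^\dagger=0$. At $x=-sv_1$, $0<s<1$, the second derivative of $\frac12\|F\|^2$ in direction $v_n$, $n\ge2$, equals $\sigma_n^2-2s(1-s)\sigma_1\sigma_n$. This is negative for large $n$.

### Relation to earlier methods

Jin and Tautenhahn [11] analyze Newton-type methods with regularization parameters $\alpha_k$ in three steps.

1. They show that the scaled nonlinearity $L\|x_k-x^\dagger\|/\sqrt{\alpha_k}$ stays small up to an a priori index beyond $k_\delta$.
2. They compare the iterates with the linear method frozen at $x^\dagger$.
3. They bound the error at $k_\delta$ by the error at a later, balanced index $l$ plus the residual divided by $\sqrt{\alpha_l}$; see [11, Lemma 1 and (3.1)].

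The proof of Theorem 2 adapts steps 2 and 3 with $\sqrt{\alpha_k}\sim1/k$. Our small quantity, resembling that of step 1, is $kL\|F(z_k)-y^\delta\|$, which compares the possible negative curvature of the least-squares functional with the friction $\alpha/k$.

The filters in [11] are positive and monotone, whereas Nesterov's filters oscillate. We therefore use a spectral cut-off in step 3, together with energies of the type developed in [1, 2, 15]. That friction can absorb some negative curvature is known for strongly quasar-convex minimization [5]. Our Cauchy argument adapts [4], and tracking a source element in $Y$ is also used in [9].

## 3. A one-step inequality

Put $a=\alpha-1>1$, $t_k=k+a$ and $\beta_k=(k-1)/t_k$. Define

$$
e_k=x_k-x^\dagger,\qquad d_k=z_k-x_k,\qquad p_k=t_kd_k=(k-1)(x_k-x_{k-1}),
$$

$$
r_k=F(x_k)-y^\delta,\qquad s_k=F(z_k)-y^\delta,\qquad g_k=F'(z_k)^*s_k,
$$

and

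$$
N_k^2=\|e_k\|^2+\|p_k\|^2+t_k^2\|r_k\|^2.
$$

If $4N_k<\rho$, then $\|F'\|\le1$ gives

$$
\|z_k-x^\dagger\|\le2N_k,\qquad t_k\|s_k\|\le2N_k,\qquad x_{k+1}\in B,\qquad N_{k+1}\le10N_k. \tag{2}
$$

Indeed, $\|r_k-s_k\|\le\|d_k\|$ and $\|x_{k+1}-x_k\|\le3N_k/t_k$.

For $1<\lambda<a$ and $\bar x\in X$, define

$$
E_k(\bar x)=\|\lambda(x_k-\bar x)+p_k\|^2+\lambda(a-\lambda)\|x_k-\bar x\|^2+b_k\|r_k\|^2,
$$

where $b_k=(k+\lambda-1)^2+\lambda(a-\lambda)$. Then $k^2\le b_k\le b_{k+1}\le t_k^2$. Also $E_k(x^\dagger)\asymp N_k^2$, with constants depending only on $a,\lambda$.

**Lemma 4.** Assume (Lip) and $x_k,z_k,x_{k+1}\in B$. There are $\gamma>0$ and $\gamma'\ge0$, depending only on $a,\lambda$, with $\gamma'=0$ if $\lambda\le2$, such that

$$
\begin{aligned}
E_{k+1}(\bar x)-E_k(\bar x)\le{}&(2t_k+\gamma')\|s_k\|^2-2\lambda t_k\langle g_k,z_k-\bar x\rangle\\
&-(a-\lambda)(2k+a)\|d_k\|^2-\gamma k^2\|r_k-s_k\|^2\\
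&+Lt_k^2\|s_k\|\big(\|s_k\|^2+\|d_k\|^2\big).
\end{aligned}\tag{3}
$$

*Proof.* For $x\in B$ and $r=F(x)-y^\delta$, Taylor's formula gives

$$
\Big|\|r\|^2-\|s_k\|^2-\|r-s_k\|^2-2\langle g_k,x-z_k\rangle\Big|\le L\|s_k\|\|x-z_k\|^2.
$$

Take $x=x_{k+1}$ and use $\|r_{k+1}-s_k\|\le\|g_k\|\le\|s_k\|$. Then take $x=x_k$. This gives

$$
\|r_{k+1}\|^2+\|g_k\|^2\le\|s_k\|^2+L\|s_k\|^3, \tag{4}
$$

$$
-2\langle g_k,d_k\rangle\le\|r_k\|^2-\|s_k\|^2-\|r_k-s_k\|^2+L\|s_k\|\|d_k\|^2. \tag{5}
$$

Let $w_k=a(x_k-\bar x)+p_k=a(z_k-\bar x)+kd_k$. Then

$$
w_{k+1}=w_k-t_kg_k,\qquad p_{k+1}=k(d_k-g_k), \tag{6}
$$

and $E_k=\frac\lambda a\|w_k\|^2+(1-\frac\lambda a)\|p_k\|^2+b_k\|r_k\|^2$. With $c_k=k(k+\lambda)$, expansion yields

$$
\begin{aligned}
E_{k+1}-E_k={}&-2\lambda t_k\langle g_k,z_k-\bar x\rangle-2c_k\langle g_k,d_k\rangle-(a-\lambda)(2k+a)\|d_k\|^2\\
&+b_{k+1}\big(\|g_k\|^2+\|r_{k+1}\|^2\big)-b_k\|r_k\|^2.
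\end{aligned}
$$

Insert (4) and (5), and note that $b_{k+1}-c_k=\lambda t_k$ and $c_k-b_k\le(2-\lambda)k$. The terms containing $L$ are bounded as in (3). The remaining residual terms are at most

$$
\lambda t_k\|s_k\|^2+(2-\lambda)k\|r_k\|^2-c_k\|r_k-s_k\|^2.
$$

If $\lambda\le2$, use

$$
k\|r_k\|^2\le(k+1)\|s_k\|^2+k(k+1)\|r_k-s_k\|^2.
$$

This gives (3) with $\gamma=\lambda-1$ and $\gamma'=0$.

If $\lambda>2$, use $\|r_k\|^2\ge\|s_k\|^2-2\|s_k\|\|r_k-s_k\|$ and Young's inequality. This gives (3) with $\gamma=1/2$ and $\gamma'=(\lambda-2)a+2(\lambda-2)^2$. ∎

## 4. Proof of Theorem 1

The case $R=0$ is trivial. If $(\tau-1)\delta>R$, then $\|r_0\|\le R+\delta\le\tau\delta$ and $k_\delta=0$. We therefore assume

$$
R>0,\qquad 0\le(\tau-1)\delta\le R. \tag{7}
$$

For the analysis, we continue the iteration past $k_\delta$.

### Step 1. Dissipation

Let $\bar x\in B$ be any solution. By (TC),

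$$
\langle g_k,z_k-\bar x\rangle\ge(1-\eta)\|s_k\|^2-(1+\eta)\delta\|s_k\|. \tag{8}
$$

Choose $\lambda$ with $\lambda(1-\eta)\in(1,m)$ close to $m$, so that $1<\lambda<a$. Then choose a small $c>0$. Since $\tau>\tau_*$, we can arrange that $2c\le a-\lambda$ and

$$
\tau_1:=\frac{\lambda(1+\eta)}{2\sqrt{\lambda(1-\eta)-1-2c}}<\tau.
$$

By (8) and Young's inequality,

$$
\|s_k\|^2-\lambda\langle g_k,z_k-\bar x\rangle\le-2c\|s_k\|^2+\tau_1^2\delta^2.
$$

Fix $k_0$ with $ct_{k_0}\ge\gamma'$. Suppose $k\ge k_0$ and

$$
4N_k<\rho,\qquad 2LN_k\le c. \tag{9}
$$

Then $Lt_k\|s_k\|\le c$ by (2), and Lemma 4 gives

$$
E_{k+1}(\bar x)+ct_k\big(\|s_k\|^2+\|d_k\|^2\big)+\gamma k^2\|r_k-s_k\|^2\le E_k(\bar x)+2\tau_1^2t_k\delta^2. \tag{10}
$$

If $j\ge k_0$ and (9) holds at the indices $j,\dots,k-1$, summation yields

$$
E_k(\bar x)+\gamma\sum_{i=j}^{k-1}i^2\|r_i-s_i\|^2\le E_j(\bar x)+\tau_1^2t_k^2\delta^2. \tag{11}
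$$

### Step 2. A criterion for stopping

There is a constant $\Gamma_0$ with the following property. Suppose $\delta>0$, $j\ge k_0$, and the integer $n$ satisfies

$$
n\ge\max\Big\{j,\ \Gamma_0\big(1+\sqrt{E_j(\bar x)}/\delta\big)\Big\}. \tag{12}
$$

If (9) holds for $j\le k<2n$, then $k_\delta<2n$.

To prove this, put $\tau_2=(\tau_1+\tau)/2$. For large $\Gamma_0$, the right side of (11) is at most $\tau_2^2k^2\delta^2$ whenever $n\le k\le2n$. Since $b_k\ge k^2$, we get $\|r_k\|\le\tau_2\delta$ for all these $k$.

Taking $k=2n$ in (11), we also find $i\in[n,2n)$ with

$$
\|r_i-s_i\|\le\frac{2\tau_2\delta}{\sqrt{\gamma n}}\le(\tau-\tau_2)\delta,
$$

again for large $\Gamma_0$. At this index both residuals are at most $\tau\delta$.

### Step 3. Smallness persists beyond the stopping index

Let $\Gamma\ge1$ and $n_\delta=\lfloor\Gamma R/\delta\rfloor$, with $n_0=\infty$. We claim that

$$
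N_k\le C_1\Gamma R\qquad\text{for }k\le\max\{k_0,n_\delta\}, \tag{13}
$$

with $C_1$ independent of $\Gamma$, provided $\varepsilon$ is small enough that (13) implies (9).

We argue by induction. By (7), $N_0\le CR$. For $k\le k_0$, (2) gives $N_k\le10^{k_0}CR$. For $k_0<k\le n_\delta$, the induction hypothesis allows us to use (11), so

$$
E_k(x^\dagger)\le E_{k_0}(x^\dagger)+\tau_1^2t_k^2\delta^2\le C\Gamma^2R^2.
$$

These constants do not depend on $C_1$ or $\Gamma$. This proves (13) for a suitable $C_1$.

For $\delta>0$, $j=k_0$ and $\bar x=x^\dagger$, the least $n$ satisfying (12) is at most $C_2R/\delta$, with $C_2$ independent of $\Gamma$. Fix $\Gamma=\max\{1,2C_2\}$, and then fix $\varepsilon$. Step 2 gives $k_\delta\le n_\delta$, which is the first assertion of (b).

We also obtain, for every solution $\bar x\in B$,

$$
k_\delta\le C\big(1+j+\sqrt{E_j(\bar x)}/\delta\big),\qquad k_0\le j\le n_\delta. \tag{14}
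$$

Indeed, take the least $n$ in (12). If $2n\le n_\delta$, apply Step 2. Otherwise $k_\delta\le n_\delta<2n$.

### Step 4. Exact data

Let $\delta=0$ and $\bar x=x^\dagger$. By (10), $E_k$ converges and

$$
\sum_kt_k\big(\|s_k\|^2+\|d_k\|^2+\|r_k\|^2\big)<\infty. \tag{15}
$$

Put $H_k=\|p_k\|^2+(k-1)^2\|r_k\|^2$. Relations (4)–(6) give

$$
H_{k+1}\le H_k+2k\|r_k\|^2+ct_k\big(\|s_k\|^2+\|d_k\|^2\big).
$$

By (15), $H_k$ converges and $\sum H_k/t_k<\infty$. Hence $H_k\to0$. It follows that $p_k\to0$ and $t_k\|r_k\|\to0$. Since $E_k$ converges, so does $\|e_k\|$.

Two applications of (TC) give $\|F'(z_j)e_n\|\le2(2\|s_j\|+\|r_n\|)$. Put $\Sigma_k=\sum_{j\ge k}t_j\|s_j\|^2$. By (6) and Cauchy–Schwarz, for $n>k$,

$$
|\langle w_n-w_k,e_n\rangle|\le4\Sigma_k+2\Sigma_k^{1/2}t_n\|r_n\|.
$$

The right side tends to zero as $k\to\infty$, uniformly in $n$. Since $w_k=ae_k+p_k$, also $\langle e_n-e_k,e_n\rangle\to0$. Therefore

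$$
\|e_n-e_k\|^2=\|e_k\|^2-\|e_n\|^2+2\langle e_n-e_k,e_n\rangle\to0.
$$

Thus $x_k$ and $z_k$ converge to a solution $x^*$, and $x^*\in B$ by (9). This proves (a).

### Step 5. Noisy data

Write $E_j^0$ for the exact-data energy. Step 4 shows that $E_j^0(x^*)\to0$. For fixed $j$, continuity gives $E_j(x^*)\to E_j^0(x^*)$ as $\delta\to0$. By (14),

$$
\limsup_{\delta\to0}\delta k_\delta\le C\sqrt{E_j^0(x^*)}.
$$

Letting $j\to\infty$ completes the proof of (b).

Along a sequence with $k_\delta\to\infty$, (11) now gives $\limsup E_{k_\delta}(x^*)\le E_j^0(x^*)$ for every $j\ge k_0$. Hence $\hat x^\delta\to x^*$.

Along a sequence with $k_\delta$ constant, $\hat x^\delta$ converges to an exact-data iterate. That iterate is a solution, by the stopping rule. These two cases prove the first two assertions of (c).

Under the null-space hypotheses, all iterates lie in $x^\dagger+\mathcal N(A)^\perp$. By (TC), every solution in $B$ lies in $x^\dagger+\mathcal N(A)$. Thus every limit equals $x^\dagger$. ∎

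## 5. Proof of Theorem 2

Put $q=4\nu_*=\min\{2,\alpha-2\}$, $\Lambda=K+L$ and $W=\|\omega\|$. Constants implied by $\lesssim$ do not depend on $\varepsilon$, $\delta$ or the iteration index.

Choose $\eta>0$ so small that $(\alpha-1)(1-\eta)>1$ and $\tau>\tau_*(\alpha,\eta)$. Replace $\rho$ by $\min\{\rho,\eta/(4K)\}$. Integrating (R) along segments gives (TC) with constant $2K\rho/(1-K\rho)\le\eta$. Hence Section 4 applies for small $\varepsilon$.

If (7) fails, then $k_\delta=0$ and $R\lesssim\delta\le W\varphi(\mu_\delta)$, as required. So assume (7). By (13), $\Lambda N_k\lesssim\varepsilon$ for $k\le n_\delta$.

For $z\in B$ and $\kappa=K\|z-x^\dagger\|\le1/4$, condition (R) gives

$$
\begin{gathered}
\|A(z-x^\dagger)\|\le2\|F(z)-y\|,\\
\|F(z)-y-A(z-x^\dagger)\|\le\kappa\|F(z)-y\|,\\
\|F(z)-y-F'(z)(z-x^\dagger)\|\le3\kappa\|F(z)-y\|.
\end{gathered}\tag{16}
$$

From now on, $E_k$ denotes the energy with $\bar x=x^\dagger$ and $\lambda=1+q/2$. Then $\lambda\le2$ and $a-\lambda\ge q/2$. This energy and the one in Section 4 are both comparable to $N_k^2$.

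### Step 1. Comparison with the frozen linear iteration

**Lemma 5.** Let $T$ be a linear operator with $\|T\|\le1$. Suppose $\xi_{-1}=\xi_0$ and

$$
\xi_{k+1}=(I-T^*T)\big(\xi_k+\beta_k(\xi_k-\xi_{k-1})\big)+f_k.
$$

Then, for $0<s\le2$,

$$
\|\xi_n\|+t_n\|T\xi_n\|\lesssim\|\xi_0\|+\sum_{j<n}t_j\|f_j\|,
$$

$$
\Big(\sum_{k\le n}t_k^{s-1}\|T\xi_k\|^2\Big)^{1/2}\lesssim\|\xi_0\|+\sum_{j<n}t_j^{s/2}\|f_j\|.
$$

*Proof.* At a step with $f_k=0$, apply Lemma 4 to $F=T$, with zero data and $\bar x=0$. The corresponding energy decreases by at least a constant times $t_k\|T\xi_k\|^2$.

By linearity, it suffices to treat the initial value and each forcing term separately. The initial value has energy $\lesssim\|\xi_0\|^2$. The solution generated by $f_j$ alone vanishes through index $j$ and has energy $\lesssim t_j^2\|f_j\|^2$ at index $j+1$. Monotonicity of the energy gives the first estimate. Summing the decreases and using $t_k^{s-2}\le t_j^{s-2}$ for $k\ge j$ gives the second. ∎

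Let $\ell_k(\mu)$ be the scalar solution with $T=\sqrt\mu$, $\xi_0=1$ and $f_k=0$. For $0<\mu\le1$, Lemma 5 gives

$$
|\ell_k(\mu)|\lesssim\min\{1,(t_k^2\mu)^{-1/2}\},\qquad
\sum_kt_k^{q-1}\mu^{q/2}\ell_k(\mu)^2\lesssim1. \tag{17}
$$

For the sum, use $|\ell_k|\lesssim1$ where $t_k^2\mu\le1$. Elsewhere use $t_k^{q-1}\mu^{q/2}\le t_k\mu$ and Lemma 5 with $s=2$.

Set $h_k=Q_{z_k}^*s_k-A(z_k-x^\dagger)$, so that $g_k=A^*A(z_k-x^\dagger)+A^*h_k$. By (16) and (2),

$$
t_k\|h_k\|\lesssim\Lambda N_k^2+t_k\delta. \tag{18}
$$

By induction,

$$
e_k=\ell_k(A^*A)e_0+A^*\xi_k, \tag{19}
$$

where $\xi_k\in Y$ solves the recursion of Lemma 5 with $T=A^*$, $\xi_0=0$ and $f_k=-h_k$.

Define

$$
S_k=\sum_{j<k}t_j\|h_j\|,\qquad \phi_k=W\varphi(t_k^{-2}).
$$

The sequence $\phi_k$ decreases, while $t_k^{2\nu}\phi_k$ is nondecreasing. Also $\varphi(\mu)\le\varphi(t_k^{-2})\max\{1,(t_k^2\mu)^{1/2}\}$. Hence (17), (19) and Lemma 5 give

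$$
\|\xi_k\|\lesssim S_k,\qquad \|e_k\|\lesssim\phi_k+S_k/t_k. \tag{20}
$$

### Step 2. A decay inequality

We claim that, for $k<n_\delta$,

$$
\begin{aligned}
E_{k+1}\le{}&\Big(1-\frac q{t_k}\Big)E_k+\frac{q\lambda}{t_k}\big(a\|e_k\|^2+2\langle e_k,p_k\rangle\big)\\
&+C\Big(\frac{\Lambda N_k^3}{t_k}+\frac{N_k^2}{t_k^2}+\delta N_k\Big).
\end{aligned}\tag{21}
$$

By (16), inequality (8) holds for $\bar x=x^\dagger$ with $\eta$ replaced by $3K\|z_k-x^\dagger\|$. Lemma 4 and (2) therefore give

$$
E_{k+1}-E_k\le-qt_k\|s_k\|^2-\tfrac q2(2t_k-a)\|d_k\|^2-\gamma k^2\|r_k-s_k\|^2+C\big(\Lambda N_k^3/t_k+\delta N_k\big).
$$

For $k\ge1$, Young's inequality gives

$$
-qt_k\|s_k\|^2-\gamma k^2\|r_k-s_k\|^2\le-qt_k\|r_k\|^2+C\|r_k\|^2.
$$

This also holds for $k=0$, since $r_0=s_0$. Thus the three negative terms sum to at most

$$
-\frac q{t_k}\big(\|p_k\|^2+b_k\|r_k\|^2\big)+\frac{CN_k^2}{t_k^2}.
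$$

Finally, $\|p_k\|^2+b_k\|r_k\|^2=E_k-\lambda a\|e_k\|^2-2\lambda\langle e_k,p_k\rangle$. This proves (21).

The next two steps establish

$$
N_n+S_n/t_n\lesssim\phi_n+t_n\delta. \tag{22}
$$

In case (i) we prove this for all $n\le n_\delta$. In case (ii) we prove it for $n\le n_\delta$ with $t_n^{1+q/2}\delta\le DW$. Here $D$ is any fixed number, and the constant may depend on $D$ and on a bound for $\Lambda W$.

### Step 3. Case (i)

Fix $n\le n_\delta$ and put

$$
M=\max_{k\le n}t_k^{2\nu}N_k,\qquad U=t_n^{2\nu}(\phi_n+t_n\delta).
$$

Then $\phi_k+t_k\delta\le Ut_k^{-2\nu}$ for $k\le n$, and $N_0\lesssim U$. Since $2\nu<1$ and $\Lambda N_k\lesssim\varepsilon$, estimates (18) and (20) give

$$
S_k/t_k+\|e_k\|\lesssim t_k^{-2\nu}(U+\varepsilon M),\qquad k\le n. \tag{23}
$$

Insert this into (21), using $\|e_k\|^2+|\langle e_k,p_k\rangle|\lesssim\|e_k\|N_k$. We obtain

$$
E_{k+1}\le\big(1-q/t_k+C/t_k^2\big)E_k+Ct_k^{-1-4\nu}M(U+\varepsilon M).
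$$

Multiply by $t_{k+1}^q$ and use

$$
t_{k+1}^q\big(1-q/t_k+C/t_k^2\big)\le t_k^q\exp(C/t_k^2).
$$

Since $\sum t_k^{-2}<\infty$ and $q>4\nu$, iteration gives

$$
t_k^qE_k\lesssim U^2+t_k^{q-4\nu}M(U+\varepsilon M).
$$

Hence $M^2\lesssim U^2+MU+\varepsilon M^2$. For small $\varepsilon$, this implies $M\lesssim U$. Together with (23), it proves (22).

### Step 4. Case (ii)

Here $\phi_k=Wt_k^{-q/2}$. The source condition also holds with exponent $3q/16<\nu_*$ and a source element of norm at most $W$. Step 3 and $t_n^{1+q/2}\delta\le DW$ therefore give

$$
N_k\lesssim Wt_k^{-3q/8},\qquad k\le n. \tag{24}
$$

By (18),

$$
\sum_{j<n}t_j^{q/2}\|h_j\|\lesssim\Lambda W^2\sum_jt_j^{-1-q/4}+t_n^{1+q/2}\delta\lesssim W.
$$

Since $q\le2$, it follows that $S_k\lesssim Wt_k^{1-q/2}$ for $k\le n$. We now have

$$
\max_{k\le n}t_k^q\|e_k\|^2+\sum_{k\le n}t_k^{q-1}\|e_k\|^2\lesssim W^2. \tag{25}
$$

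The maximum is bounded by (20). For the sum, use (19): estimate the first term by (17) and the spectral theorem, and the second by Lemma 5 with $s=q$.

Put $M=\max_{k\le n}t_k^{q/2}N_k$. Multiply (21) by $t_{k+1}^q$ and sum over $k<j$, where $j\le n$. The energy terms telescope because $t_{k+1}^q(1-q/t_k)\le t_k^q$. The terms containing $\|e_k\|^2$ are controlled by (25). By (24),

$$
\sum_{k<n}\big(\Lambda t_k^{q-1}N_k^3+t_k^{q-2}N_k^2\big)\lesssim W^2\sum_k\big(t_k^{-1-q/8}+t_k^{q/4-2}\big)\lesssim W^2. \tag{26}
$$

The noise terms contribute at most $C\delta t_n^{1+q/2}M\lesssim WM$.

It remains to bound the cross terms. They vanish for $k=0,1$. With $\vartheta_k=\beta_kt_{k+1}^q$, we have

$$
\frac{2t_{k+1}^q}{t_k}\langle e_k,p_k\rangle=\vartheta_k\big(\|e_k\|^2-\|e_{k-1}\|^2\big)+\vartheta_k\|e_k-e_{k-1}\|^2.
$$

For $k\ge1$, the weights $\vartheta_k$ are nonnegative and increasing. Summation by parts bounds the sum of the first terms by $\vartheta_{j-1}\|e_{j-1}\|^2\lesssim W^2$, for $j\ge2$. The second term is $\lesssim t_k^{q-2}N_k^2$, so (26) applies.

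Altogether $M^2\lesssim W^2+WM$. Hence $M\lesssim W$, which proves (22).

### Step 5. Comparison with the balanced index

Let $l$ be the least integer $\ge k_0$ with $t_l\ge\mu_\delta^{-1/2}$. Then

$$
t_l\asymp\mu_\delta^{-1/2},\qquad \phi_l\le t_l\delta\lesssim W\varphi(\mu_\delta).
$$

In case (ii), also $t_l^{1+q/2}\delta\lesssim W$. Thus in both cases (22) is available for all $n\le n_\delta$ with $t_n$ at most a fixed multiple of $t_l$.

If $l\le n_\delta$, then (14) and (22) give

$$
k_\delta\lesssim t_l+N_l/\delta\lesssim t_l.
$$

If $l>n_\delta$, then $k_\delta\le n_\delta<l$. This proves the bound on $k_\delta$.

Put $k=k_\delta$. The monotonicity properties of $\phi_j$ give $t_k\phi_k\le\max\{t_k,t_l\}\phi_l$. Hence (22) yields $S_k\lesssim t_l^2\delta$.

Let $P$ be the spectral projection of $A^*A$ for $[0,t_l^{-2}]$. Then $\|Pe_0\|\le\phi_l$ and $\|PA^*\|\le1/t_l$. By (17), (19) and (20),

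$$
\|Pe_j\|\lesssim\phi_l+S_k/t_l\lesssim t_l\delta,\qquad j\le k.
$$

The same bound holds for $P(z_k-x^\dagger)$, because $z_k-x^\dagger=(1+\beta_k)e_k-\beta_ke_{k-1}$. Finally, (16) and the stopping rule give

$$
\|(I-P)(\hat x^\delta-x^\dagger)\|\le t_l\|A(\hat x^\delta-x^\dagger)\|\le2(\tau+1)t_l\delta.
$$

Therefore $\|\hat x^\delta-x^\dagger\|\lesssim t_l\delta\lesssim W\varphi(\mu_\delta)$. ∎

## 6. Proof of Theorem 3

We prescribe a divergent trajectory in three dimensions and construct an operator that produces it. Apart from $x_k,z_k,t_k,\beta_k$, notation in this section is local.

**Lemma 6.** Let $\alpha>2$ and $0<\kappa\le1/4$. There is $L_0$ such that, for every sufficiently small $\sigma>0$, there is a smooth map $G_\sigma=(I+\Psi)\circ A_\sigma$ on $\mathbb R^3$ with these properties:

- $A_\sigma$ is linear and invertible, with $\|A_\sigma\|=\sigma$;
- $\Psi(0)=0$, $\|\Psi'\|\le\kappa$ and $\|G_\sigma''\|\le L_0$;
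- the iterates $x_k,z_k$ of (1) for $G_\sigma$, with zero data and $x_0=(1,0,0)$, never vanish and tend to infinity in norm.

*Proof.* Identify $\mathbb R^3$ with $\mathbb R\times\mathbb C$. Fix a smooth function $\psi$, supported in the unit ball and equal to one near zero. Put

$$
\epsilon=\frac{\kappa}{\sup_w\big(|\psi(w)|+\|w\|\|\nabla\psi(w)\|\big)}.
$$

Choose $b>0$ small and $T\ge1$ large so that $\zeta=b+i$ satisfies

$$
|\zeta^2+1|+\alpha|\zeta|/T\le\epsilon/2. \tag{27}
$$

Set $\theta=1/(2T+6)$ and $A_\sigma(u,v)=\sigma(\theta u,v)$. For any sequence, write $\hat u_k=u_k+\beta_k(u_k-u_{k-1})$. Call $k$ *active* if $\sigma(k+1)>T$. All constants below are independent of small $\sigma$.

*The first coordinate.* Let $u_{-1}=u_0=1$ and $u_{k+1}=(1-\theta^2\sigma^2)\hat u_k$. The differences $D_k=u_{k-1}-u_k$ satisfy

$$
D_{k+1}=\beta_kD_k+\theta^2\sigma^2\hat u_k.
$$

For $\sigma k\le T+3$, induction gives

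$$
\frac{\theta^2\sigma^2k}{2(\alpha+1)}\le D_k\le\theta^2\sigma^2k,\qquad \frac12\le\hat u_k\le u_k\le1.
$$

Indeed, the upper bounds on the $D_j$ give $\hat u_k\ge1-2\theta^2\sigma^2k^2\ge1/2$. The lower bound propagates because $k\beta_k\ge k-\alpha$.

If $k$ is active, $\sigma k\le T+2$ and $0\le j<k$, then $\hat u_j\ge u_{j+1}\ge u_k$. Consequently

$$
\hat u_j-\hat u_k\ge\beta_kD_k\ge c\sigma. \tag{28}
$$

*The spiral.* Let $\chi$ be smooth and nondecreasing, zero on $(-\infty,0]$ and one on $[1,\infty)$. For a constant $c_0>0$ chosen below, put

$$
v_k=c_0\chi(\sigma k-T)e^{\zeta\sigma k},\qquad x_k=(u_k,v_k),\qquad z_k=(\hat u_k,\hat v_k),\qquad \pi_k=A_\sigma z_k.
$$

The defect of $v_k$ in the linear iteration is

$$
f_k:=\hat v_k-v_{k+1}-\sigma^2\hat v_k
=-(v_{k+1}-2v_k+v_{k-1})-\frac\alpha{t_k}(v_k-v_{k-1})-\sigma^2\hat v_k.
$$

It vanishes for inactive $k$. We claim that

$$
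|f_k|\le\epsilon\sigma\|\pi_k\|\qquad\text{for all }k. \tag{29}
$$

If $k$ is active and $\sigma k\le T+2$, then $1/t_k\le\sigma/T$. Taylor's formula gives $|f_k|\le C_1c_0\sigma^2$, with $C_1$ independent of $c_0$. Choose $c_0=\epsilon\theta/(2C_1)$. Since $\|\pi_k\|\ge\sigma\theta/2$, (29) follows.

If $\sigma k>T+2$, then $v_{k\pm1}=e^{\pm\zeta\sigma}v_k$. Uniformly in these $k$,

$$
f_k=-\sigma^2v_k\Big(\zeta^2+1+\frac{\alpha\zeta}{\sigma t_k}+O(\sigma)\Big),\qquad \hat v_k=v_k(1+O(\sigma)).
$$

Now (27) gives (29) for small $\sigma$.

*Separation.* Suppose $\sigma k>T+2$. The sequence $|v_j|$ is nondecreasing and $|v_k|\ge c_0$. The preceding estimates therefore give $|\hat v_j-v_{j+1}|\le C\sigma^2|v_k|$ for all $j\le k$. For $j<k$ and small $\sigma$,

$$
|\hat v_k|-|\hat v_j|\ge|v_{k+1}|-|v_k|-2C\sigma^2|v_k|\ge bc_0\sigma/2.
$$

Combine this with (28), and note that $\|\pi_k\|\ge c\sigma$ for all $k$. We obtain $c_1>0$ such that every active $\pi_k$ has distance at least $3c_1\sigma^2$ from zero and from all other $\pi_j$.

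*The operator.* Put $h_k=(0,f_k/\sigma)$ and

$$
B_kw=\langle h_k,w\rangle\,\pi_k/\|\pi_k\|^2.
$$

Then $B_k^*\pi_k=h_k$, and $\|B_k\|\le\epsilon$ by (29). Define

$$
\Psi(w)=\sum_{k\text{ active}}\psi\Big(\frac{w-\pi_k}{c_1\sigma^2}\Big)B_k(w-\pi_k).
$$

The supports are uniformly separated and avoid zero. Thus $\Psi$ is smooth, $\Psi(0)=0$, $\|\Psi'\|\le\kappa$ and $\|\Psi''\|\le C\sigma^{-2}$. In particular, $\|G_\sigma''\|\le L_0$ with $L_0$ independent of $\sigma$.

For every $k$ we have $\Psi(\pi_k)=0$ and $\Psi'(\pi_k)^*\pi_k=h_k$. Hence

$$
G_\sigma'(z_k)^*G_\sigma(z_k)=A_\sigma(\pi_k+h_k)=\big(\theta^2\sigma^2\hat u_k,\ \sigma^2\hat v_k+f_k\big)=z_k-x_{k+1}.
$$

So the prescribed sequences are the iterates of (1). They never vanish, and $|v_k|,|\hat v_k|\to\infty$. ∎

*Proof of Theorem 3.* Apply Lemma 6 with $\kappa=\eta/4$. For $n\ge1$, choose $\varrho_n>0$ such that $\varpi(t)\ge2^nL_0t$ for $0<t\le\varrho_n$. Then choose an admissible $\sigma_n\le\min\{2^{-n},\varpi(\varrho_n)\}$. On $\ell^2(\mathbb N;\mathbb R^3)$ define

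$$
F(x)^{(n)}=2^{-n}G_{\sigma_n}\big(2^nx^{(n)}\big).
$$

The $n$-th derivative block has norm at most $(1+\kappa)\sigma_n\le1$. Its values at $x$ and $z$ differ by at most

$$
\min\{\sigma_n,\ 2^nL_0\|x-z\|\}\le\varpi(\|x-z\|).
$$

Since $\sigma_n\to0$, the map $F$ is $C^1$, its derivatives are compact, and $F'$ has the required modulus of continuity.

Let $A=\bigoplus_nA_{\sigma_n}$. Blockwise estimates give

$$
\|F(x)-F(z)\|\ge(1-\kappa)\|A(x-z)\|,
$$

$$
\|F(x)-F(z)-F'(z)(x-z)\|\le2\kappa\|A(x-z)\|.
$$

Thus $F$ is injective and satisfies (TC) globally.

Start at $2^{-n}(1,0,0)$ in block $n$ and at zero in all other blocks. The other blocks remain zero, and block $n$ follows the trajectory of Lemma 6 multiplied by $2^{-n}$. The iterates and residuals never vanish, and their norms tend to infinity. Hence they are bounded away from zero. The starting points tend to zero as $n\to\infty$. ∎

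A single block $G_\sigma$ also shows that the smallness of $LR$ in Theorem 1 cannot be dropped, even when (TC) and (Lip) hold globally.
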